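\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sq}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\parskip=0.5\baselineskip

\title[Borsuk-Ulam for compact matrix quantum groups]{The noncommutative Borsuk-Ulam conjecture\\ for compact matrix quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the type~1 noncommutative Borsuk-Ulam conjecture of Baum, D\k{a}browski and Hajac for every compact matrix quantum group: it is true precisely when the C*-algebra of the quantum group has a character different from the counit. In the absence of such a character, we construct a free action on a separable unital C*-algebra that is equivariantly isomorphic to its own equivariant join. Equivalently, the number of sections needed to generate an associated noncommutative vector bundle over the iterated joins stays bounded. As an application, we show that the full C*-algebra of a finitely generated group satisfies the conjecture if and only if the group is not perfect.
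\end{abstract}
\maketitle
\tableofcontents

\noindent
The question behind this paper is how much of the Borsuk-Ulam theorem is quantum. Let a non-trivial compact quantum group $(H,\Delta)$ act freely on a unital C*-algebra~$A$, and let $A\circledast^\delta H$ be the equivariant noncommutative join~\cite{dhh}. The type~1 conjecture of \cite[Conjecture~2.3]{bdh} asserts that there is no equivariant unital *-homomorphism $A\to A\circledast^\delta H$. For the antipodal action on spheres, this is the Borsuk-Ulam theorem.

Classically, one can argue with vector bundles. An equivariant map $X*G\to X$ can be iterated to give equivariant maps from all the joins $G*\dots*G$ to~$X$. The bundles associated with these joins via a fixed representation are then pullbacks of one bundle over the compact space~$X/G$, so they are generated by a bounded number of sections. For $G=SU(2)$ this is absurd, because the tautological bundle over $\mathbb{HP}^n$ needs $2n+2$ sections. Hajac and Maszczyk \cite{hm} proved that associating commutes with pulling back for quantum principal bundles too, and deduced a Borsuk-Ulam-type theorem for~$SU_q(2)$. Their theorem makes the first half of the classical argument available for all compact quantum groups. We find out when the second half works.

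Building on \cite{passer}, D\k{a}browski, Hajac and Neshveyev \cite{dhn} proved the conjecture whenever $H$ has a non-trivial character of finite order. Chirvasitu and Passer \cite{cp} showed that for certain perfect groups a single free action maps to all iterated joins. This rules out proofs by index invariants, but it does not decide the conjecture. Recently, Chirvasitu and A.~D\k{a}browski \cite{cd} disproved the conjecture for the $p$-adic integers and settled it for all compact abelian groups. Their counterexamples are infinite profinite groups, which are not matrix groups.

Write $J(A):=A\circledast^\delta H$, so that $J^n(H)$ is the $n$-times iterated join. For a finite-dimensional left $\cO(H)$-comodule $V$, let $\cP_H(A)\Box V$ be the associated module over the fixed-point subalgebra. Our result is the following.

\noindent{\bf Theorem 0.1.} \emph{For a compact matrix quantum group $(H,\Delta)$, the following are equivalent:
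\begin{enumerate}
\item $H$ has no character other than, possibly, the counit.
\item There is a free action on a non-zero separable unital C*-algebra $A$ with an equivariant \emph{isomorphism} $A\cong A\circledast^\delta H$.
\item There is a free action on a non-zero unital C*-algebra $A$ with an equivariant unital *-homomorphism $A\to A\circledast^\delta H$.
\item For every finite-dimensional $V$, the number of generators of $\cP_H(J^n(H))\Box V$ is bounded independently of~$n$.
\end{enumerate}}

The implication (3)$\Rightarrow$(1) is contained in \cite{dhn}, and the new statement is (1)$\Rightarrow$(2). Thus a compact matrix quantum group satisfies the conjecture only when one of its classical subgroups forces it to. The theorem applies to every C*-completion. By \cite{cd}, it becomes false if the word ``matrix'' is omitted, and we make no claim about quantum groups that are not finitely generated.

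The proof has three parts. First, a fixed point of $J$ with a free action exists once some class of free actions is closed under joins and arbitrary products (Theorem~\ref{fixed}). Taking joins increases the constants that witness freeness, whereas taking products requires them to be bounded. Second, therefore, we cut a join into commuting segments and show that these constants improve themselves: they satisfy inequalities of the form $\gamma\le C\sqrt\gamma$ (Theorems~\ref{unifvar} and~\ref{unifframe}). Third, the gain in these inequalities comes from a quantitative statement about commuting subalgebras of a C*-algebra (Theorem~\ref{many}), with which we begin.

Several ideas have precedents. Our width is a local form of the weak divisibility of Robert and R{\o}rdam~\cite{rr}. Commuting square-zero elements are merged in \cite[Lemma~7.6]{kr14}; we do it by the Jordan-Wigner transformation. Assembling a single square-zero element by means of labels in further tensor factors goes back to \cite{kr15} and \cite{oai}, and \cite{oai} proves that some maximal tensor power of a unital C*-algebra without characters receives a unital map from a dimension-drop algebra. We need a version for non-invertible elements with polynomial bounds, so we prove it from scratch. Chains of null-homotopic equivariant maps are used in~\cite{cd}. Finally, Lemma~\ref{nss} adapts the classical ``no small subgroups'' argument, and the multi-scale treatment of defects is in the spirit of~\cite{gacs}.

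\section{Covering positive elements by square-zero elements}

All C*-algebras, subalgebras and *-homomorphisms are unital. We write $|x|^2:=x^*x$, and $\sq y:=y^*y+yy^*$ when $y^2=0$. Note that $\sq y$ commutes with~$y$. For a real continuous function $f$, the element $y':=yf(y^*y)$ is square-zero, and $\sq{y'}=\sq y f(\sq y)^2$. The $K$-th elementary symmetric polynomial is denoted by~$e_K$. A \emph{cut-off} is a continuous function $[0,\infty)\to[0,1]$ vanishing near~$0$. In this section, $C$ stands for absolute constants. Throughout the paper, $\Lambda$ stands for large numbers that may depend on all the data.

We write $\precsim$ for Cuntz subequivalence and $[a]$ for Cuntz classes, and use the following standard facts. If $a=a^*\le b$ and $b\ge0$, then $a_+\precsim b$. If $a\precsim b$ and $f$ is a cut-off, then $f(a)=z^*(b-\eta)_+z$ for some $z$ and $\eta>0$ \cite[Proposition~2.4]{rordam}. Classes from commuting subalgebras can be multiplied, and this product is biadditive and monotone. For projections, $\precsim$ is Murray-von Neumann subequivalence.

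\subsection{The width of a positive element}

\begin{definition}
Let $a$ be a positive element of a C*-algebra~$D$. Its \emph{width} $\wid_D(a)$ is at most $m$ iff, for every $\epsilon>0$, there are square-zero elements $y_1,\dots,y_m\in D$ such that $a\le\epsilon+\sum_l\sq{y_l}$.

A \emph{marker of size $c$} for a positive contraction $a$ consists of square-zero contractions $y_1,\dots,y_c$ and elements $x_1,\dots,x_c$ such that $\sq{y_l}x_l=x_l$ and $\sum_l|x_l|^2=a$.
\end{definition}

The width is monotone, subadditive, invariant under positive scalars and lower semicontinuous, and *-homomorphisms do not increase it. In particular, $\wid(a)\le\wid(a')$ if $a$ lies in the hereditary subalgebra generated by~$a'$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\wid(x^*ax)\le3\wid(a)$. Hence $a\precsim a'$ implies $\wid(a)\le3\wid(a')$, and an element with a marker of size $c$ has width at most~$3c$.
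\item If $y_j$ are finitely many square-zero elements in commuting subalgebras and $\epsilon>0$, then $C^*(1,y_1,y_2,\dots)$ contains a square-zero $y$ with $\sq y=\sum_j(\sq{y_j}-\epsilon)_+$.
\item If $a_j$ are finitely many positive elements in commuting subalgebras $D_j$, then $\wid(\sum_ja_j)\le\max_j\wid_{D_j}(a_j)$.
\item Let $f$ be a cut-off. If $a\precsim\sq{y_1}\oplus\dots\oplus\sq{y_c}$, then $f(a)$ has a marker with square-zero elements $y_l\phi(y_l^*y_l)$ for a single function~$\phi$. If $\wid(a)\le c$, then $f(a)$ has a marker of size~$c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $t:=\|x\|+1$ and $g:=x+t$. Then $yx=g(g^{-1}yg)-ty$, and likewise for~$y^*$. Therefore $x^*\sq yx\le\Lambda(\sq y+\sq{g^{-1}yg}+\sq{g^{-1}y^*g})$.

(2) Choose $z_j=y_jf(y_j^*y_j)$ with $\sq{z_j}=(\sq{y_j}-\epsilon)_+$, and define the unitary $g_j:=\exp(i\pi\min(1,y_jy_j^*/\epsilon))$. Then $g_jz_j=g_j^*z_j=-z_j$ and $z_jg_j=z_jg_j^*=z_j$. Consequently, for $i\ne j$, the element $z'_j:=g_1\cdots g_{j-1}z_j$ anticommutes with $z'_i$ and with~${z'_i}^*$. As $\sq{z_j'}=\sq{z_j}$, we can take $y:=\sum_jz'_j$.

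(3) Cover each $a_j$ by the same number of square-zero elements, and merge the $l$-th ones using~(2).

(4) Write $f(a)=\sum_lz_l^*(\sq{y_l}-\eta)_+z_l$, and put $x_l:=(\sq{y_l}-\eta)_+^{1/2}z_l$ and $\phi(t):=\max(t,\eta)^{-1/2}$. For the last claim, apply this to $(a-\epsilon)_+$ with $\epsilon$ small.
\end{proof}

The next lemma shows that commutators have logarithmic width.

\begin{lemma}\label{dyadic}
Let $h\in D$ be a self-adjoint contraction, and let $0<\eta\le1/2$. There are $r\le C\log(1/\eta)$ pairs of positive elements $f_k,f_k'\in D$ with $f_kf'_k=0$ such that, for every contraction $b\in D$, the commutator $[h,b]$ lies within $\eta$ of $\sum_kf_kDf_k'$.
\end{lemma}
\begin{proof}
Take a Schwartz function $\varphi$ such that $\hat\varphi(s):=\int\varphi(t)e^{ist}dt$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
$$
b_k:=\int\varphi(t)\,e^{i2^kth}\,b\,e^{-i2^kth}\,dt .
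$$
The function $t\mapsto e^{ith}f(h)bg(h)e^{-ith}$ has Fourier spectrum in $\operatorname{supp}f-\operatorname{supp}g$. Hence $b_{-2}=b$, and $x_k:=[h,b_{k-1}-b_k]$ satisfies $f(h)x_kg(h)=0$ whenever $\operatorname{supp}f-\operatorname{supp}g$ misses $\{s\;|\;2^{-k}\le|s|\le2^{2-k}\}$. Integration by parts gives $\|[h,b_L]\|\le C2^{-L}$.

Now fix $k$, and let $(\alpha_i)_{i\in\mathbb Z}$ be the piecewise linear partition of unity on $\mathbb R$ with nodes $i2^{-k-2}$. Then $\alpha_i(h)x_k\alpha_j(h)=0$ if $|i-j|\le1$ or $|i-j|\ge19$. For $\rho\in\mathbb Z/20$, put $f_\rho:=\sum_{i\in\rho}\alpha_i(h)$. Then $x_k$ is the sum of the $f_\rho x_kf_{\rho'}$ with $\rho-\rho'\notin\{0,\pm1\}$, and $f_\rho f_{\rho'}=0$ for these pairs. It remains to sum over $-1\le k\le L$, where $C2^{-L}\le\eta$.
\end{proof}

Where many commuting square-zero elements are non-zero, one can divide by large numbers.

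\begin{lemma}\label{divide}
Let $y_1,\dots,y_M$ be square-zero elements in commuting subalgebras, let $r\ge1$ and $\epsilon>0$, and put $t:=e_{2r}(\sq{y_1},\dots,\sq{y_M})$. Then $C^*(1,y_1,\dots,y_M)$ has a Cuntz class $\mathsf y$ such that $[(t-\epsilon)_+]\le2^r\mathsf y\le[1]$.
\end{lemma}
\begin{proof}
We work on the joint spectrum of the central elements~$\sq{y_j}$. Choose $\eta>0$ such that, where $t>\epsilon$, at least $2r$ of them exceed~$2\eta$. Let $g$ be a cut-off equal to $0$ on $[0,\eta]$ and to $1$ on $[2\eta,\infty)$, and put $G_j:=\sum_{i\le j}g(\sq{y_i})$. Choose continuous functions $\lambda_1,\dots,\lambda_r\ge0$ with disjoint supports and with $\lambda_k=1$ on $[2k-2,2k-1]$. The elements $\lambda_k(G_j)y_j$ generate commuting subalgebras. By Lemma~\ref{basic}(2), there are square-zero $z_1,\dots,z_r$ in commuting subalgebras with
$$
\sq{z_k}=\sum_j\big(\lambda_k(G_j)^2\sq{y_j}-\eta\big)_+ .
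$$
Where $t>\epsilon$, the first $j$ with $G_j>2k-2$ contributes a positive term. Hence $(t-\epsilon)_+\precsim\prod_k\sq{z_k}$. This product is a sum of $2^r$ orthogonal elements of class $\mathsf y:=[\prod_k|z_k|^2]$.
\end{proof}

\subsection{Many commuting subalgebras}

Suppose that positive contractions $a_1,\dots,a_n$ in commuting subalgebras have markers $(y_{il},x_{il})_{l\le c}$. Put $p_{il}:=|x_{il}|^2$ and $p_{i0}:=1-a_i$. For a function $F$ on words $(l_1,\dots,l_n)\in\{0,\dots,c\}^n$, define
$$
\Phi(F):=\sum_{l_1,\dots,l_n}F(l_1,\dots,l_n)\,p_{1l_1}\cdots p_{nl_n}.
$$
The map $\Phi$ is positive and unital. Let $T(a_1,\dots,a_n)$ be its value on the indicator function of the words with at least $n/2$ non-zero letters. This is a polynomial in the $a_i$, and it equals $1$ at each point of their joint spectrum where at least $n/2$ of them equal~$1$.

\begin{lemma}\label{tags}
In this situation, let $v_1,\dots,v_m$ lie in a further commuting subalgebra, and let $n=32c^3m$. There are labels $l=l(i,j)\le c$ and $\mu=\mu(i,j)\le m$, for $i<j$, such that
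$$
X:=\sum_{i<j}v_\mu\,(y_{il}+y_{il}^*)(y_{jl}+y_{jl}^*)
$$
satisfies
$$
T(a_1,\dots,a_n)\sum_\mu|v_\mu|^2\le\sum_{i<j}\big|[[X,y_{il}],y_{jl}]\,x_{il}x_{jl}\big|^2 .
$$
\end{lemma}
\begin{proof}
Label the pairs independently and uniformly at random. A set of at least $n/2c$ indices contains at least $n^2/16c^2$ pairs, so it misses a given label $(l,\mu)$ with probability at most $e^{-2n}$. Since $2^ncm\,e^{-2n}<1$, we can choose the labels so that every such set contains pairs with all labels.

The double commutator kills all terms of $X$ but one. As $[y+y^*,y]^2=\sq y^2$, the right-hand side equals $\sum_{i<j}|v_\mu|^2p_{il}p_{jl}$. The coefficient of a given $|v_\mu|^2$ is $\Phi(F)$, where $F$ counts the pairs with $\mu(i,j)=\mu$ and $l_i=l_j=l(i,j)$. In a word with at least $n/2$ non-zero letters, some non-zero letter occurs at least $n/2c$ times, so $F\ge1$ on such words.
\end{proof}

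\begin{lemma}\label{absorb}
Let $D_1,\dots,D_N$ be commuting subalgebras. Suppose that $D_g$ contains a square-zero contraction $y_g$ and elements $x_{g1},\dots,x_{gp}$ with $\sq{y_g}x_{gi}=x_{gi}$. Then the element
$$
\tau:=\sum_{S\subseteq\{1,\dots,N\},\ 1\le|S|\le p}\ \prod_{g\in S}|x_{g,|S|}|^2
$$
has width at most~$4$.
\end{lemma}
\begin{proof}
Put $b:=\prod_g(1-\sq{y_g})$. As $1-b\le\sum_g\sq{y_g}$, we have $\wid(1-b)\le1$. Put $Z_S:=\big(\prod_{g\in S}x_{g,|S|}\big)b$. Since $(1-\sq{y_g})x_{gi}=0$, we have $bZ_S=0$, and $Z_S^*Z_{S'}=0$ for $S\ne S'$. Hence $Z:=\sum_SZ_S$ satisfies $b\tau b=Z^*Z=Z^*(1-b)Z$, which has width at most~$3$. Finally, $\tau\le2b\tau b+2\|\tau\|(1-b)$.
\end{proof}

\begin{theorem}\label{many}
There is an absolute constant $\alpha\in\mathbb N$ with the following property. Let $c,M\ge2$ be integers, and let $a_1,\dots,a_M$ be positive elements in commuting subalgebras $D_j$ with $\wid_{D_j}(a_j)\le c$. Then
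$$
\wid\big(e_K(a_1,\dots,a_M)\big)\le C\log c\,\log M\qquad\text{for all }K\ge c^\alpha .
$$
\end{theorem}
\begin{proof}
Put $n_1:=32c^3$, $m:=n_1^2$, $n_2:=32c^3m$ and $p:=2mn_2^2$. By a \emph{block} we mean $n_1+n_2$ commuting subalgebras, each containing a positive contraction with a marker of size~$c$. Let $T_1$ and $T_2$ be the values of $T$ on the first $n_1$ and on the last $n_2$ of these contractions, and put $t:=(T_1-\frac12)_+T_2$.

\emph{Step 1: one block.} Apply Lemma~\ref{tags} to the first $n_1$ subalgebras and the single element $v_1=1$, and expand the outer commutators. This gives a self-adjoint $h$ with $\|h\|\le m$ and contractions $b_\mu,z_\mu$ such that $T_1\le2\sum_{\mu\le m}|[h,b_\mu]z_\mu|^2$. By Lemma~\ref{dyadic}, there are $r\le C\log c$ pairs with $f_kf_k'=0$ and elements $v_{k\mu}\in f_kDf'_k$ such that
$$
T_1\le\tfrac12+\Lambda\sum_{k\le r}\sum_{\mu\le m}|v_{k\mu}z_\mu|^2 .
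$$
Here $D$ is generated by the first $n_1$ subalgebras, and we can take $r$ to depend only on~$c$. For each $k$, apply Lemma~\ref{tags} to the last $n_2$ subalgebras and $v_{k1},\dots,v_{km}$, and call the resulting element~$Y_k$. It is square-zero because $v_{k\mu}v_{k\mu'}=0$. Expanding the double commutators, we see that $T_2\sum_\mu|v_{k\mu}z_\mu|^2$ is dominated by a sum of $p$ elements of the form $|Y_kz|^2$. Therefore,
\begin{equation}\label{block}
t\precsim\sq{Y_1}^{\oplus p}\oplus\dots\oplus\sq{Y_r}^{\oplus p}.
\end{equation}

\emph{Step 2: many blocks.} Take $N:=2rp^2$ commuting blocks with elements $t_1,\dots,t_N$, and a cut-off $f$ with $f(\frac12)=1$. By \eqref{block} and Lemma~\ref{basic}(4), each $f(t_g)$ has a marker indexed by pairs $(k,i)$, where $k\le r$ and $i\le p$, whose square-zero elements do not depend on~$i$. In a word with at least $rp^2$ non-zero letters, some letter $(k,i)$ occurs at least $p\ge i$ times. Hence $\widehat T:=T(f(t_1),\dots,f(t_N))$ is dominated by a sum of $r$ elements of the form considered in Lemma~\ref{absorb}, and $\wid(\widehat T)\le4r$.

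\emph{Step 3: distributing the subalgebras.} Consider $N(n_1+n_2)$ boxes, arranged in $N$ blocks. Define a probability measure on the boxes by giving weight $1/(2Nn_1)$ to each of the first $n_1$ boxes of a block, and $1/(2Nn_2)$ to each of the others. Let $K_0:=11N(n_1+n_2)$, and choose $\alpha$ so that $K_0\le c^\alpha$ for all $c\ge2$.

Place $1,\dots,M$ in boxes independently at random. For a given set of $K_0$ indices, the boxes it misses have total weight greater than $1/8$ with probability at most
$$
2^{N(n_1+n_2)}(7/8)^{K_0}\le(15/16)^{K_0}.
$$
There are at most $M^{K_0}$ such sets. Thus there are $\lceil16\log M\rceil$ placements such that every $K_0$-element set misses weight at most $1/8$ in one of them. In that placement, for at least $N/2$ blocks, the set meets at least half of the first $n_1$ boxes and at least half of the last $n_2$ boxes.

Fix $\epsilon>0$ and a cut-off $g$ equal to $1$ on $[\epsilon,\infty)$. For each placement, attach to a box the algebra generated by its $D_j$ and the element $g(\sum a_j)$, the sum being over the box. By Lemma~\ref{basic}(3),(4), this element has a marker of size~$c$. Step~2 then yields an element $\widehat T\in C^*(1,a_1,\dots,a_M)$ of width at most~$4r$. At each point of the joint spectrum where at least $K_0$ of the $a_j$ are at least $\epsilon$, one of these elements $\widehat T$ equals~$1$. Consequently, $e_K((a_1-\epsilon)_+,\dots,(a_M-\epsilon)_+)$ has width at most $4r\lceil16\log M\rceil$ for $K\ge K_0$. Now let $\epsilon\to0$.
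\end{proof}

\section{Bounding noncommutative vector bundles associated with iterated joins}

Let $(H,\Delta)$ be a compact matrix quantum group. As in \cite{dhn}, the coproduct and all coactions are injective, and $\otimes$ is the minimal tensor product. We fix a unitary corepresentation $u\in M_d(H)$ whose entries generate the Hopf algebra $\cO(H)$. Adding the contragredient corepresentation, we can assume that the span of the entries is *-closed. From now on, the constants $C$ depend only on $H$ and~$u$.

An \emph{$H$-algebra} is a non-zero C*-algebra $A$ with a coaction $\delta\colon A\to A\otimes H$, and a \emph{morphism} is an equivariant *-homomorphism. We denote the fixed-point subalgebra by $A^H$, or by $B$ when $A$ is understood. The action is \emph{free} iff $(A\otimes1)\delta(A)$ spans a dense subspace of $A\otimes H$. Freeness passes from the source of a morphism to its target. The join
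$$
J(A):=\{f\in C([0,1],A\otimes H)\;|\;f(0)\in1\otimes H,\ f(1)\in\delta(A)\}
$$
is an $H$-algebra via $\id\otimes\Delta$ \cite{bdch}. The functor $J$ preserves injective morphisms, and $\ev_0\colon J(A)\to H$ is a morphism. Applying the Haar state, we see that
\begin{equation}\label{invariants}
J(A)^H=\{f\in C([0,1],A)\;|\;f(0)\in\mathbb C,\ f(1)\in A^H\}.
\end{equation}

Let $U$ be a finite-dimensional unitary corepresentation. A matrix $v$ over $A$ is \emph{of type $U$} iff $\delta(v_{ij})=\sum_kv_{ik}\otimes U_{kj}$. If $v$ and $v'$ are of type $U$, then $v'v^*$ is a matrix over~$B$. A \emph{$U$-frame of size $n$} is a matrix $v$ of type $U$ with $n$ rows and $v^*v=1$. The projections $p=vv^*$ of any two $U$-frames are equivalent over $B$, and $B^np$ is the module associated with~$U$. Given one frame, a frame of size $n'$ exists iff $[p]\le n'[1]$, that is, iff this module has $n'$ generators. Since $\sum_i(v_{ik}^*\otimes1)\delta(v_{ij})=1\otimes U_{kj}$, the action is free if all tensor powers $u^{\otimes k}$ have frames.

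Finally, let $(A_i)$ be a family of $H$-algebras. Consider the bounded families $(a_i)$ such that all $\delta(a_i)$ lie in $A_i\otimes F$ for one finite-dimensional subcoalgebra $F\subseteq\cO(H)$. They form a *-algebra with a coaction of $\cO(H)$. This coaction is isometric because $(\prod A_i)\otimes H$ embeds in $\prod(A_i\otimes H)$. The closure of this *-algebra is therefore an $H$-algebra, which we call the \emph{product} of the~$A_i$. Its fixed-point subalgebra is $\prod A_i^H$.

\subsection{Fixed points of the equivariant join}

\begin{theorem}\label{fixed}
Let $\cC$ be a class of $H$-algebras with free actions that contains $H$ and is closed under $J$ and under products. Then there is a separable $H$-algebra $A$ with a free action such that $A\cong J(A)$.
\end{theorem}
\begin{proof}
Up to isomorphism, separable $H$-algebras form a set. For each of them that admits no morphism to some member of $\cC$, choose such a member. Let $P\in\cC$ be the product of $H$ and all the chosen members. A separable $H$-subalgebra of $P$ maps to every chosen member, so it admits a morphism to every member of $\cC$, and in particular to~$J(P)$.

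Every countable subset of $P$ lies in a separable $H$-subalgebra, because Peter-Weyl elements are dense. Hence there is a separable $A_0\subseteq P$ with a free action, and inductively we obtain separable $A_n\subseteq P$ and morphisms $\phi_n\colon A_n\to J(A_{n+1})$.

Define $\pi_{n,N}\colon A_n\to J^N(H)$ by $\pi_{n,0}:=\ev_0\circ\phi_n$ and $\pi_{n,N+1}:=J(\pi_{n+1,N})\circ\phi_n$. They combine to morphisms $\pi_n$ from $A_n$ to the product of all~$J^N(H)$. Let $A'$ be generated by the images of the $\pi_n$. It is separable, and its action is free.

The coordinate maps $q_N\colon A'\to J^N(H)$ separate points, and hence so do the $J(q_N)$. We have $J(q_N)\circ J(\pi_{n+1})\circ\phi_n=q_{N+1}\circ\pi_n$. Therefore there is a unique morphism $\phi\colon A'\to J(A')$ with $J(q_N)\circ\phi=q_{N+1}$ for all~$N$. It is injective, because $q_0=\ev_0\circ q_1$.

Let $A$ be the limit of the inclusions $J^N(\phi)\colon J^N(A')\to J^{N+1}(A')$. By piecewise linear approximation, the subalgebras $J(J^N(A'))$ have dense union in $J(A)$. Thus $J(A)$ is the limit of the same system with its first term omitted.
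\end{proof}

\subsection{Slicing joins into commuting segments}

In this subsection and the next two, \emph{we assume that $H$ has no character other than, possibly, the counit}~$\varepsilon$.

For a $d\times d$ matrix $Y$ over a C*-algebra, let $\Tr Y$ be the sum of its diagonal entries, and put $\ell(Y):=\sum_{ij}|Y_{ij}-\delta_{ij}|^2$. If $Y$ is unitary, then $\ell(Y)=\Tr(2-Y-Y^*)\le4d$. Choose self-adjoint elements $z_1,z_2,\dots$ forming a basis of the span of the entries of~$u$.

\begin{lemma}\label{nss}
There are finitely many polynomials $q_n$ of the form $[z_i,z_j]c$, where $c$ is a word in $z_1,z_2,\dots$, such that $\ell(u)\le\eta+\frac C\eta\sum_n|q_n|^2$ in $H$ for all $\eta>0$.
\end{lemma}
\begin{proof}
Let $F_r$ be the span of the words of length at most $r$. It is a subcoalgebra. Let $\cI$ be the commutator ideal of $\cO(H)$, and put $\cI_r:=\cI\cap F_r$. A state on $H$ vanishing on $\cI$ must be the counit. By compactness, there are $r\ge1$ and $\eta_0>0$ such that every state $\omega$ with $\|\omega|_{\cI_r}\|\le\eta_0$ satisfies $\|\omega(u)-1\|\le1/4$.

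Let $\omega$ be any state, and put $\tau:=\|\omega|_{\cI_r}\|$. With the norm dual to that of $H$, the convolution algebra $F_r^*$ is a Banach algebra. The annihilator of $\cI_r$ is a subalgebra, as $\cI$ is a coideal, and it contains a functional within $\tau$ of~$\omega$. Hence $\|\omega^{*k}|_{\cI_r}\|\le(1+\tau)^k-1$. It follows that $\|\omega(u)^k-1\|\le1/4$ for $0\le k\le K$ whenever $K\tau\le\log(1+\eta_0)$. For such $K\ge1$, the identity
$$
(\omega(u)-1)\,\frac1K\sum_{k<K}\omega(u)^k=\frac{\omega(u)^K-1}K
$$
gives $\|\omega(u)-1\|\le1/3K$. Thus $\omega(\ell(u))\le C\tau$, this being trivial if there is no such~$K$.

The space $\cI_r$ lies in the left ideal generated by finitely many $q_n$ of the stated form. By the Cauchy-Schwarz inequality, $\tau\le C\omega(\sum|q_n|^2)^{1/2}$, and the claim follows.
\end{proof}

Call a matrix $Y\in M_d(D)$ a \emph{point} iff $Y=1$ or $Y=\rho(u)$ for a *-homomorphism $\rho\colon H\to D$. A \emph{chain} is a step function $\theta\mapsto X_\theta$ from an interval to the points such that, for $\theta\le\theta'$, the \emph{ratio} $R_{\theta\theta'}:=X_\theta X_{\theta'}^*$ is a point whose entries commute with those of $X_{\theta''}$ for all $\theta''\ge\theta'$. Note that $R_{\theta\theta''}=R_{\theta\theta'}R_{\theta'\theta''}$, and that ratios over non-overlapping intervals have commuting entries.

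Below, $I$ and $I'$ are non-degenerate closed subintervals of $[0,1]$, and $I\le I'$ means $\max I\le\min I'$. We write $I\cdot I'$ for the image of $I'$ under the increasing affine bijection $[0,1]\to I$. The inverse of this bijection, extended by $0$ and $1$ outside $I$, is denoted by $\kappa_I\colon[0,1]\to[0,1]$.

\begin{definition}\label{sliced}
An $H$-algebra $A$ is \emph{sliced} iff it is equipped with morphisms $\sigma_I\colon A\to A$ and matrices $w_I\in M_d(A)$ of type $u$ such that:
\begin{enumerate}
\item $\sigma_I\sigma_{I'}=\sigma_{I\cdot I'}$ and $\sigma_I(w_{I'})=w_{I\cdot I'}$;
\item $\sigma_I(B)$ commutes with $\sigma_{I'}(A)$ whenever $I\le I'$;
\item there is a separating family of *-homomorphisms $\pi\colon A\to D$, each with a chain $X$ in $D$ on $[0,1]$, such that $\pi(w_I)$ is the average of $X_\theta$ over $\theta\in I$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{closed}
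The $H$-algebra $H$ is sliced, and so are products and joins of sliced $H$-algebras.
\end{lemma}
\begin{proof}
For $H$, take $\sigma_I=\id$ and $w_I=u$. For products, work coordinatewise. For $J(A)$, abbreviate $\lambda:=\kappa_I(t)$ and put
$$
(\sigma_If)(t):=(\sigma_I\otimes\id)(f(\lambda)),\qquad
w_I(t):=\lambda\,\delta(w_{I\cdot[0,\lambda]})+(1-\lambda)\,1\otimes u .
$$
By (3), the first summand is a Lipschitz function of $\lambda$, equal to $0$ at $\lambda=0$. Condition~(1) follows from $\kappa_{I'}\circ\kappa_I=\kappa_{I\cdot I'}$.

For (2), let $f$ be invariant and $f'$ arbitrary. If $t\le\min I'$, then $(\sigma_If)(t)\in A\otimes1$ and $(\sigma_{I'}f')(t)\in1\otimes H$. Otherwise $\kappa_I(t)=1$, and these elements lie in $\sigma_I(B)\otimes1$ and $\sigma_{I'}(A)\otimes H$ respectively. In both cases they commute.

For (3), use the maps $(\pi\otimes\id)\circ\ev_t$ with the chain equal to $(X_\theta\otimes1)(1\otimes u)$ for $\theta\le t$ and to $1\otimes u$ for $\theta>t$. Its ratios are $R_{\theta\theta'}\otimes1$, $X_\theta\otimes1$ and~$1$, according as both, one or none of $\theta\le\theta'$ are at most~$t$.
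\end{proof}

In a sliced $H$-algebra, put $w:=w_{[0,1]}$ and
$$
\nu_{I,I'}:=\Tr(2-w_Iw_{I'}^*-w_{I'}w_I^*)\in B,\qquad\nu_I:=\nu_{I,I},\qquad\nu:=\nu_{[0,1]}.
$$
Then $\sigma_I(\nu)=\nu_I$. Each $\pi$ maps $\nu_{I,I'}$ to the average of $\ell(X_\theta X_{\theta'}^*)$ over $I\times I'$, so $0\le\nu_{I,I'}\le4d$. We call $\nu$ the \emph{variance}. For $\theta\le\theta'$,
$$
|X_\theta-X_{\theta'}|^2=X_{\theta'}^*|R_{\theta\theta'}-1|^2X_{\theta'}\le d\,\ell(R_{\theta\theta'}),
$$
because $\ell(R_{\theta\theta'})$ commutes with the entries of $X_{\theta'}$. Averaging yields
\begin{equation}\label{defect}
0\le1-w^*w\le d\,\nu .
\end{equation}

\begin{lemma}\label{pair}
Let $A$ be sliced, let $I\le I'$ and let $0<\eta\le1/2$. Then
\begin{align}
\nu_{I,I'}&\le C\eta+W+\tfrac C\eta(\nu_I+\nu_{I'}),\label{pair1}\\
\Tr(2-w-w^*)&\le C\eta+W'+\tfrac C\eta\nu,\label{pair2}
\end{align}
where $W$ and $W'$ are positive and have width at most $C\log(1/\eta)$ in the C*-algebras generated by $1$ and the entries of $w_Iw_{I'}^*$ and of $w$, respectively.
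\end{lemma}
\begin{proof}
Put $Z:=w_Iw_{I'}^*$, and work in the image of one of the maps~$\pi$, where $Z$ is the average of $R_{\theta\theta'}$ over $I\times I'$. Substituting $Z$ for $u$ defines self-adjoint elements $z_i(Z)$, and hence elements $q(Z)$ for polynomials $q$ in the~$z_i$. We claim that, for a fixed $q$, the average of $|q(R_{\theta\theta'})-q(Z)|^2$ is at most $C(\nu_I+\nu_{I'})$.

It suffices to treat a word $q=z_{i_1}\cdots z_{i_m}$. Take independent uniform $\theta_0,\dots,\theta_m\in I$ and $\theta'_0,\dots,\theta'_m\in I'$. By convexity, it is enough to bound the average of $|x|^2$, where
$$
x:=q(R_{\theta_0\theta_0'})-z_{i_1}(R_{\theta_1\theta_1'})\cdots z_{i_m}(R_{\theta_m\theta_m'}).
$$
The sample points bound $2m+1$ consecutive intervals, whose ratios define a *-homomorphism on $\cO(H)^{\otimes(2m+1)}$. The element $x$ is the image of an element that depends only on $q$ and on the order of the sample points. That element is killed by applying $\varepsilon$ to all factors but the middle one. Hence it lies in the left ideal generated by the $u_{ij}-\delta_{ij}$ in those factors. Thus $|x|^2$ is at most $C$ times the sum of the $\ell(R)$ over pairs of sample points lying both in $I$ or both in~$I'$. This proves the claim.

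Applying Lemma~\ref{nss} to each $R_{\theta\theta'}$ and averaging, we obtain
$$
\nu_{I,I'}\le\eta+\tfrac C\eta\sum_n|q_n(Z)|^2+\tfrac C\eta(\nu_I+\nu_{I'}).
$$
This holds for every $\pi$, and so it holds in~$A$. By Lemma~\ref{dyadic}, each $[z_i(Z),z_j(Z)]$ is within $\eta$ of a sum of $C\log(1/\eta)$ square-zero elements. Now Lemma~\ref{basic}(1) gives~\eqref{pair1}. For \eqref{pair2}, extend each chain to $[0,2]$ by $X_\theta:=1$ for $\theta>1$, and repeat the argument with $I=[0,1]$, $I'=[1,2]$ and $Z=w$.
\end{proof}

\subsection{A uniform bound on the width of the variance}

Let $\gamma(A)$ be the least $\gamma\in[1,\infty]$ such that, for every integer $n\ge1$,
$$
\nu\le2^{-n}+W\quad\text{for some }W\in B_+\text{ with }\wid_B(W)\le\gamma n^2 .
$$

\begin{lemma}\label{joinvar}
If $\gamma(A)<\infty$, then $\gamma(J(A))<\infty$.
\end{lemma}
\begin{proof}
View the variance $\nu'$ of $J(A)$ as a function via~\eqref{invariants}. The ratios listed in the proof of Lemma~\ref{closed} show that
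$$
\nu'(t)\le8dt\qquad\text{and}\qquad\nu'(t)\le\nu+2(1-t)\Tr(2-w-w^*).
$$
Given $0<\eta\le1/2$, write $\nu\le\eta^2+W$ with $\wid_B(W)\le C\gamma(A)\log^2(1/\eta)$. Put $\chi(t):=\min(1,t/\eta)$. By \eqref{pair2},
$$
\nu'(t)\le C\eta+\Lambda\chi(t)W+2\chi(t)(1-t)W'.
$$
Square-zero elements of $B$ multiplied by $\chi^{1/2}$ lie in $J(A)^H$, and so do square-zero elements of $A$ multiplied by $(\chi(1-t))^{1/2}$. Hence the last two terms have width at most $C\gamma(A)\log^2(1/\eta)$ in~$J(A)^H$.
\end{proof}

Let $B_0\subseteq B$ be the C*-algebra generated by $1$ and all the~$\nu_I$. For a positive contraction $a\in B_0$, put $\nu[a]:=(1-a)\nu(1-a)$. If this element is small modulo something of small width, we think of $a$ as containing the region where $w$ is defective. The next lemma replaces $a$ by the region where at least $s$ segments are defective.

\begin{lemma}\label{step}
Let $2\le s\le b$ be integers, and let $I_1\le\dots\le I_b$ divide $[0,1]$ into equal parts. Let $a\in B_0$ be a positive contraction with $\nu[a]\le b^{-10}+W$, where $W\in B_+$. Put $g_j:=\sigma_{I_j}(a)$ and $a':=\min(1,\Lambda e_s(g_1,\dots,g_b))$. If $\Lambda$ is large enough, then
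$$
\nu[a']\le Cs/b+W'\quad\text{for some }W'\in B_+\text{ with }\wid_B(W')\le C\big(s^2\log b+\wid_B(W)\big).
$$
\end{lemma}
\begin{proof}
The $g_j$ commute with each other. Put $f_j:=1-g_j$ and $F_{kl}:=f_kg_{k+1}\cdots g_{l-1}f_l$ for $k<l$. We work first in the image of one of the maps $\pi$, represented on a Hilbert space. Choose $\theta_j\in I_j$, and abbreviate $R_{ij}:=R_{\theta_i\theta_j}$.

For $i<j$, expand $f_if_j$ as the sum of the products $\prod_{k\in S}f_k\prod_{k\in[i,j]\setminus S}g_k$ over the subsets $S\subseteq[i,j]$ containing $i$ and~$j$. For each $S$, telescoping gives $R_{ij}-1=\sum R_{ik}(R_{kl}-1)$, where $k<l$ run through the consecutive elements of~$S$. Collecting terms, we obtain
\begin{equation}\label{telescope}
(R_{ij}-1)f_if_j=\sum_{i\le k<l\le j}R_{ik}(R_{kl}-1)F_{kl}\,\phi_{kl}.
\end{equation}
Here $\phi_{kl}$ is the product of $f_i$ (omitted if $k=i$) and $f_j$ (omitted if $l=j$). Since $a\in B_0$, the element $f_i$ lies in the algebra generated by the ratios over subintervals of $I_i$, and likewise for~$f_j$. Hence the contraction $\phi_{kl}$ commutes with $F_{kl}$ and with the entries of~$R_{kl}$.

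For a matrix $Y$ and a vector $\xi$, put $\|Y\xi\|^2:=\sum\|Y_{mn}\xi\|^2$. This does not change when $Y$ is multiplied on the left by a unitary matrix, and $\|(R-1)\xi\|^2=(\ell(R)\xi,\xi)$. By \eqref{telescope},
$$
\|(R_{ij}-1)\xi\|\le2\sqrt d\,\|(1-f_if_j)\xi\|+\sum_{k<l}\|(R_{kl}-1)F_{kl}\xi\| .
$$
Square this, use $(1-f_if_j)^2\le g_i+g_j$, and average over the $\theta$'s and over~$i,j$. As $\pi$ is arbitrary, we get the following inequality in $B$:
\begin{equation}\label{average}
\nu\le\frac Cb\Big(1+\sum_jg_j\Big)+2b^2\sum_{k<l}F_{kl}\,\nu_{I_k,I_l}\,F_{kl}.
\end{equation}

Abbreviate $e:=e_s(g_1,\dots,g_b)$. By compactness of the joint spectrum, $\sum_jg_j\le s+\Lambda e$. If $l-k>s$, then the $(k,l)$-term in \eqref{average} is at most $\Lambda e$. To the remaining terms, apply \eqref{pair1} with $\eta=b^{-5}$, and call the resulting elements~$W_{kl}$. Since $F_{kl}\nu_{I_j}F_{kl}\le\sigma_{I_j}(\nu[a])$ for $j=k,l$, this yields
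$$
\nu\le\frac{Cs}b+\Lambda e+2b^2\sum_{0<l-k\le s}F_{kl}W_{kl}F_{kl}+Cb^8\sum_j\sigma_{I_j}(\nu[a]).
$$
The last term is at most $C/b+\Lambda\sum_j\sigma_{I_j}(W)$, and the latter sum has width at most $\wid_B(W)$ by Lemma~\ref{basic}(3).

By Definition~\ref{sliced}(1), the element $F_{kl}W_{kl}F_{kl}$ lies in $\sigma_{I_k\cup\dots\cup I_l}(B)$, and its width there is at most $C\log b$. Group the pairs according to $l-k$ and to $k$ modulo $s+1$. Within a group, these subalgebras commute. Thus the sum over all pairs has width at most $Cs^2\log b$. Finally, multiply on both sides by $1-a'$. This at most triples the widths, and it makes the term $\Lambda e$ as small as we please.
\end{proof}

\begin{theorem}\label{unifvar}
There is a constant $\gamma_0$, depending only on $H$ and $u$, such that every sliced $H$-algebra with $\gamma(A)<\infty$ satisfies $\gamma(A)\le\gamma_0$.
\end{theorem}
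\begin{proof}
Abbreviate $\gamma:=\gamma(A)$, fix $n\ge1$, and put $L:=9\alpha$, with $\alpha$ as in Theorem~\ref{many}. For constants $C_1$ and $C_2$ to be chosen in this order, put
$$
s:=\lceil C_2(\gamma n^2)^{1/6}\rceil,\qquad b:=\lceil C_1s2^n\rceil,\qquad b_l:=b^{11^{L-l}}\quad(1\le l\le L).
$$
Note that $\log b_l\le Csn$, with $C$ independent of~$C_2$. Let $f$ be a cut-off vanishing on $[0,b_1^{-10}/2]$ and equal to $1$ on $[b_1^{-10},\infty)$, and put $a_0:=f(\nu)$. Then $\nu[a_0]\le b_1^{-10}$. By the definition of $\gamma$ and Lemma~\ref{basic}(1), $\wid_B(a_0)\le C\gamma s^2n^2$. This is at most $c:=s^9$ when $C_2$ is large.

Apply Lemma~\ref{step} successively with $b_1,\dots,b_L$ to obtain $a_1,\dots,a_L$. When $C_1$ is large, the error $Cs/b_l$ is at most $b_{l+1}^{-10}$ for $l<L$, so each step provides the hypothesis of the next one, and the last error is at most $2^{-n-1}$. As $L$ is a constant,
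$$
\nu[a_L]\le2^{-n-1}+W,\qquad\wid_B(W)\le Cs^3n .
$$

Let $I$ run through the $M:=b_1\cdots b_L$ equal parts of $[0,1]$. By construction, $a_L$ is a continuous function of the commuting elements $\sigma_I(a_0)$, and it vanishes wherever fewer than $s^L=c^\alpha$ of them are non-zero. Hence it lies in the hereditary subalgebra generated by their $c^\alpha$-th elementary symmetric polynomial. Theorem~\ref{many} gives $\wid_B(a_L)\le C\log c\,\log M\le Cs^2n$.

Consequently, $\nu\le2\nu[a_L]+8d\,a_L\le2^{-n}+W''$ with $\wid_B(W'')\le Cs^3n\le C\gamma^{1/2}n^2$. Since $n$ is arbitrary, $\gamma\le C\gamma^{1/2}$.
\end{proof}

\subsection{A uniform bound on the size of frames}

For a sliced $H$-algebra $A$, let $N_k$ be the least size of a $u^{\otimes k}$-frame in $A$, and put
$$
\beta(A):=\sup_{k\ge1}\frac{N_k}{k^3d^k}\in(0,\infty].
$$

\begin{theorem}\label{unifframe}
There is a constant $\beta_0$, depending only on $H$ and $u$, such that $\beta(A)\le\beta_0$ whenever both $\gamma(A)$ and $\beta(A)$ are finite.
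\end{theorem}
\begin{proof}
Fix $k$, and abbreviate $n:=N_k$ and $U:=u^{\otimes k}$. Let $v$ be a $U$-frame of size $n$, and put $p:=vv^*$. Subscripts in square brackets denote matrix legs.

\emph{Step 1: a partial frame.} Choose $I_1\le\dots\le I_k$, and put $z:=(w_{I_1})_{[1]}\cdots(w_{I_k})_{[k]}$. This is a square matrix of type~$U$. Each $\nu_{I_j}$ commutes with the later factors, so \eqref{defect} gives $1-z^*z\le d\sum_j\nu_{I_j}$. By Theorem~\ref{unifvar}, $\nu\le1/(2dk)+W$ with $\wid_B(W)\le C\log^2(2dk)$. Using Lemma~\ref{basic}(3), we find an integer $1\le c\le Ck$ and square-zero elements $y_1,\dots,y_c\in B$ such that
\begin{equation}\label{partial}
z^*z+\sum_l\sq{y_l}\ge\tfrac14 .
\end{equation}
Put $m:=8c$. In Steps 2 and 3, we assume that $N_{2k}\le n^2/m^2$.

\emph{Step 2: the rank of $p$ is small.} Choose $I'_1\le\dots\le I'_m$, and consider the commuting projections $p_i:=\sigma_{I'_i}(p)_{[i]}$ in $M_n^{\otimes m}\otimes B$. Then $[p_i]=n^{m-1}[p]$. For $i<j$, the matrix $\sigma_{I'_j}(v)_{[1]}\sigma_{I'_i}(v)_{[2]}$ is a $u^{\otimes2k}$-frame, and by Definition~\ref{sliced}(2) its projection is $\sigma_{I'_j}(p)_{[1]}\sigma_{I'_i}(p)_{[2]}$. Hence $[p_ip_j]\le n^{m-2}N_{2k}[1]$. Applying the inequality $t\le1+\binom t2$ to each atom of the Boolean algebra generated by the $p_i$, we obtain
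$$
mn^{m-1}[p]=\sum_i[p_i]\le n^m[1]+\sum_{i<j}[p_ip_j]\le2n^m[1].
$$
Choose $r$ with $mn^{m-1}\le2^r<2mn^{m-1}$. Then
\begin{equation}\label{rank}
2^r[p]\le2^r\lceil4n/m\rceil\,[1].
\end{equation}

\emph{Step 3: completing the partial frame.} Put $M:=2rc$, and choose $I''_1\le\dots\le I''_{M+1}$. Let $z_j$ and $y_{jl}$ be the images of $z$ and $y_l$ under $\sigma_{I''_j}$, and let $v'$ and $p'$ be the images of $v$ and $p$ under $\sigma_{I''_{M+1}}$. Put $t_l:=e_{2r}(\sq{y_{1l}},\dots,\sq{y_{Ml}})$. We claim that
$$
S:=\sum_{j\le M}z_j^*z_j+\sum_{l\le c}t_l
$$
is invertible. Otherwise, in some representation, a vector $\xi\ne0$ is killed by all $z_j$ and all~$t_l$. By \eqref{partial}, $\sq{y_{1l_1}}\xi\ne0$ for some~$l_1$. This vector is still killed by $z_2,\dots,z_M$, because they commute with $\sq{y_{1l_1}}$. Continuing, we find $l_1,\dots,l_M$ with $\sq{y_{Ml_M}}\cdots\sq{y_{1l_1}}\xi\ne0$. Some $l$ occurs $2r$ times among them, so $t_l\xi\ne0$, a contradiction.

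The element $S$ remains invertible when each $t_l$ is replaced by $t_l':=(t_l-\epsilon)_+$ with $\epsilon$ small. Conjugating by $v'$, which commutes with the $t'_l$, we see that $p'$ is dominated by a multiple of
$$
\sum_j|z_j{v'}^*|^2+\sum_lp't'_l .
$$
Each $z_j{v'}^*$ is a matrix over $B$ with $d^k$ rows, so $[|z_j{v'}^*|^2]\le d^k[1]$. Let $\mathsf y_l$ be the class that Lemma~\ref{divide} provides for~$t_l$. The inequality \eqref{rank} holds for $p'$ over $\sigma_{I''_{M+1}}(B)$, which commutes with the $y_{jl}$. Therefore,
$$
[p't'_l]\le2^r[p']\,\mathsf y_l\le\lceil4n/m\rceil\,2^r\mathsf y_l\le\lceil4n/m\rceil\,[1].
$$
By the minimality of $n$, we conclude that $n\le Md^k+n/2+c$. Since $r\le Ck(1+\log n)$, this gives $n\le Ck^2d^k(1+\log n)$, and hence $n\le Ck^3d^k$.

\emph{Step 4: conclusion.} If the assumption made after Step~1 fails, then
$$
N_k\le m\sqrt{N_{2k}}\le Ck\sqrt{\beta(A)k^3}\,d^k\le C\sqrt{\beta(A)}\,k^3d^k .
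$$
Altogether, $\beta(A)\le\max(C,C\sqrt{\beta(A)})$.
\end{proof}

\subsection{The Borsuk-Ulam conjecture}

\begin{proof}[Proof of Theorem 0.1]
(1)$\Rightarrow$(2). Let $\cC$ be the class of $H$-algebras that can be sliced so that $\gamma(A)$ and $\beta(A)$ are finite. Their actions are free, and $H\in\cC$ because its variance is zero.

The class is closed under~$J$. Indeed, Lemma~\ref{joinvar} takes care of~$\gamma$. If $v$ is a $u^{\otimes k}$-frame in $A$, then stacking $\sqrt t\,\delta(v)$ on $\sqrt{1-t}\;1\otimes u^{\otimes k}$ gives a frame in $J(A)$, so that $\beta(J(A))\le\beta(A)+1$.

Now let $A$ be the product of members $A_i$ of~$\cC$. By Theorem~\ref{unifframe}, the $A_i$ have $u^{\otimes k}$-frames of a common size at most $\beta_0k^3d^k$, and these form a frame in~$A$. Next, let $f$ be a cut-off vanishing on $[0,\frac34 2^{-n}]$ and equal to $1$ on $[2^{-n},\infty)$. By Theorem~\ref{unifvar} and Lemma~\ref{basic}(1),(4), the coordinates of $f(\nu)$ have markers of a common size at most~$Cn^2$. Markers consist of contractions, so they combine to a marker of $f(\nu)$ in $\prod A_i^H$. As $\nu\le2^{-n}+4d\,f(\nu)$, we infer that $\gamma(A)<\infty$. Thus $\cC$ is closed under products, and Theorem~\ref{fixed} applies.

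(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(4). From a morphism $A\to J(A)$ we get a morphism $A\to H$ by evaluating at $0$, and then morphisms $A\to J^n(H)$ by induction. By the pullback theorem \cite[Theorem~2.1]{hm},
$$
\cP_H(J^n(H))\Box V\;\cong\;J^n(H)^H\otimes_{A^H}\big(\cP_H(A)\Box V\big).
$$
The module $\cP_H(A)\Box V$ is finitely generated \cite{bdch} and does not depend on~$n$.

(4)$\Rightarrow$(1). Suppose that $H$ has a character other than the counit. Evaluated on $u$, the characters form a non-trivial closed subgroup of $U(d)$, which contains a subgroup $G$ of prime order. The surjection $H\to C(G)$ induces maps $J^n(H)\to J^n(C(G))=C(G^{*(n+1)})$ compatible with the coactions. Take a $u$-frame of size $N$ in $J^n(H)$, and apply its image to a unit vector of $\mathbb C^d$ on which $G$ acts by a non-trivial character. This gives an equivariant map from the $(n-1)$-connected space $G^{*(n+1)}$ to the sphere $S^{2N-1}$ with a free action. By Dold's theorem \cite{dold}, such a map exists only if $2N-1\ge n$. Hence (4) fails.
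\end{proof}

A reduced compact quantum group C*-algebra has a character iff the quantum group is coamenable, in which case it coincides with the universal one~\cite{bmt}. For the two standard completions, Theorem~0.1 therefore reads as follows.

\begin{corollary}
A non-trivial compact matrix quantum group satisfies the type~1 conjecture in its universal form if and only if it has a non-trivial classical subgroup. It does so in its reduced form if and only if, in addition, it is coamenable.
\end{corollary}

\begin{corollary}
Let $\Gamma$ be a non-trivial finitely generated group. The type~1 conjecture holds for $C^*(\Gamma)$ if and only if $\Gamma$ is \emph{not} perfect. It holds for $C^*_r(\Gamma)$ if and only if $\Gamma$ is amenable and not perfect.
\end{corollary}
\noindent
For instance, the compact quantum group $H=C^*(SL_3(\mathbb Z))$ acts freely on a separable unital C*-algebra $A$ that is equivariantly isomorphic to $A\circledast^\delta H$.

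\end{document}
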